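# Optimal diffusion-independent bounds for the total density of bistable Lotka–Volterra fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chen–Hung maximum principle bounds the weighted total density of a bistable competition front. Both of its bounds lose a factor equal to the diffusion ratio. We prove bounds that are independent of the diffusion and growth rates. The upper bound is $u+v<1$. We find the best uniform lower bound for $u+v$ for all competition coefficients. For arbitrary weights we find it exactly outside a bounded set of coefficients, and within a factor $\sqrt2$ on that set.

## 1. Introduction

Let $a_1,a_2>1$ and $d,k>0$. A *front* is a nonnegative $C^2$ solution, for some $\theta\in\mathbb R$, of
$$
\begin{gathered}
u''+\theta u'+u(1-u-a_1v)=0,\qquad dv''+\theta v'+kv(1-a_2u-v)=0,\\
(u,v)(-\infty)=(1,0),\qquad (u,v)(+\infty)=(0,1).
\end{gathered}\tag{1}
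$$
A front exists for every choice of $a_1,a_2,d,k$ [5, 6].

### Known results

Put $D=\max(d,1/d)$. After renaming the weights, the main theorem of Chen and Hung [1] states that for all $\alpha,\beta>0$,
$$
\frac1D\min\Big(\frac{\alpha}{a_2},\frac{\beta}{a_1}\Big)\le \alpha u+\beta v\le D\max(\alpha,\beta).\tag{2}
$$
They also give a $k$-dependent refinement of the lower bound, which again carries the factor $1/D$. Their "N-barrier" method was extended to $n$ species by Chen, Hung and Lai [2], and to nonlinear quantities by Hung and Liao [3]. These estimates also degenerate with the diffusion ratio; for example, [3] gives $uv\le D^2/4$.

Chen and Wang [4] recently proved that, for fixed $d>1$, $u+v\to1$ uniformly along a family of standing fronts with $(a_1,a_2)\to(1,1)$. Other recent work [9, 10] concerns the sign of $\theta$. To my knowledge, (2) is still the best general bound that is independent of $k$.

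### New results

The function
$$\Phi(t)=a_2(3t^2-2a_1t^3)=6a_2\int_0^t s(1-a_1s)\,ds$$
increases on $[0,1/a_1]$. Define
$$
\hat v=\max\{t\in[0,1/a_1]:\Phi(t)\le1\},\qquad v_0=\min\{\hat v,\ \max(\tfrac12,\tfrac1{a_2})\}.
$$
Thus $\hat v=1/a_1$ if $a_2\le a_1^2$, and otherwise $\hat v$ solves $\Phi(\hat v)=1$. Define $\hat u,u_0$ in the same way with $a_1$ and $a_2$ exchanged.

**Theorem 1.** For all $d,k>0$, every front satisfies
$$
\min(\hat u,\hat v)<u+v<1\qquad\text{and}\qquad \frac u{u_0}+\frac v{v_0}>1\qquad\text{on }\mathbb R.
$$
Consequently $\min(\alpha u_0,\beta v_0)<\alpha u+\beta v<\max(\alpha,\beta)$ for all $\alpha,\beta>0$.

The upper bound is optimal for every front, because of the limits at $\pm\infty$. For the lower bound, fix $a_1,a_2$ and let $\mathcal M(\alpha,\beta)$ be the infimum of $\alpha u(x)+\beta v(x)$ over all $x$, all $d,k>0$ and all fronts.

**Theorem 2.** One always has
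$$
\tfrac1{\sqrt2}\min(\alpha\hat u,\beta\hat v)\le\mathcal M(\alpha,\beta)\le\min(\alpha\hat u,\beta\hat v).
$$
Equality holds on the right if any one of the following holds:
$$\alpha=\beta,\qquad a_1=a_2,\qquad \min(a_1,a_2)\ge2,\qquad \max(a_1,a_2)\ge4.$$

Here are some consequences.

* If $a_1=a_2$, or in the example $(a_1,a_2)=(2,3)$ of [1], both factors involving $D$ can be deleted from (2). The resulting bounds are optimal.
* If $a_2>a_1^2$, the factor $1/D$ cannot be deleted for all weights, since $\hat v<1/a_1$.
* Every front satisfies $uv<1/4$.
* As $(a_1,a_2)\to(1,1)$, $u+v\to1$ uniformly in $x$, $d$ and $k$, whatever the speed.

For unequal weights and coefficients outside the listed cases, I claim only the estimate within $\sqrt2$. Optimality refers to bounds uniform in $d$ and $k$. For particular $(d,k)$, the refinement in [1] can be larger.

The last result sharpens the constants $1/D$ and $D$ of [1, 2] for differential inequalities. Let $\omega(D)=\max_{0\le\zeta\le1}(\zeta-\zeta^D)$.

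**Theorem 3.** Let $w_1,\dots,w_n\ge0$ be $C^2$ on $\mathbb R$, and let $S=\sum w_i$. Let $\theta\in\mathbb R$, $d_i>0$ and $D=\max d_i/\min d_i$.

1. If $\liminf_{|x|\to\infty}S\ge1$ and $d_iw_i''+\theta w_i'\le0$ for all $i$ wherever $S<1$, then $S\ge1-\omega(D)$.
2. If $\limsup_{|x|\to\infty}S\le1$ and $d_iw_i''+\theta w_i'\ge0$ for all $i$ wherever $S>1$, then $S\le1+\omega(D)$.

Both constants are optimal under these hypotheses.

For $D>1$ we have $\omega(D)=(1-1/D)D^{-1/(D-1)}$, so $1-\omega(D)>1/D$ and $1+\omega(D)<\min(2,D)$. Applying part 1 to $(a_2u,a_1v)$ replaces $1/D$ in (2) by $1-\omega(D)$. Hence both sides of (2) are strictly improved for every $d\ne1$, all coefficients and all weights.

The lower bound in Theorem 1 starts from a standard energy identity (see [7]) and treats the front as a curve in the $(u,v)$-plane, as in [4, 10]. The threshold $a_2=a_1^2$ is known from the large-diffusion limit in [8]. The new ingredients are the slope barrier of Section 3 and the shape estimates of Sections 4 and 5.

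## 2. Preliminaries

Set
$$f=1-u-a_1v,\quad g=1-a_2u-v,\quad c=\theta/d,\quad\kappa=k/d,\quad\gamma=\theta-c.$$
The equations become $u''+\theta u'+uf=0$ and $v''+cv'+\kappa vg=0$. Note that
$$f=a_1g+(a_1a_2-1)u-(a_1-1).\tag{3}$$

**Symmetry.** The pair $(v,u)(-x/\sqrt\kappa)$ is a front with parameters $(a_2,a_1,1/d,1/k)$ and speed $-\theta/\sqrt{dk}$.

**Monotonicity.** Fronts are real analytic, and $u',v'\to0$ at $\pm\infty$. The maximum principle gives $0<u,v<1$. Moreover $u'<0<v'$, by the following standard sliding argument.

The pair $Z=(1-u,v)$ solves a cooperative system. Its Jacobians at $(0,0)$ and $(1,1)$ map $(2a_1,1)$ and $(1,2a_2)$, respectively, to negative vectors. So for some $R$ and all $\tau>0$, the maximum principle applies to $Z(\cdot+\tau)-Z$ outside $[-R-\tau,R]$. Positivity on this interval therefore implies positivity on $\mathbb R$. The set of $\tau>0$ for which the difference is positive is thus open and contains all large $\tau$. It is closed in $(0,\infty)$ by the strong maximum principle. Hence $Z$ increases, and the strong maximum principle gives $Z'>0$.

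**Energy.** We may therefore write $u=H(v)$ and regard $g$ as a function of $v$. Multiplying the $v$-equation by $v'$ and integrating gives
$$
6a_2\int_0^1vH\,dv-1=-6\int_0^1vg\,dv=\frac{6c}{\kappa}\int_{\mathbb R}v'^2\,dx.\tag{4}
$$

**Logarithmic derivatives.** Put
$$p=-\frac{u'}u>0,\qquad\rho=-\frac{u'}{v'}>0,\qquad F=\frac fp,\qquad G=\frac{\kappa vg}{v'}.$$
Then $u''/u'=F-\theta$ and $v''/v'=-c-G$. Differentiation gives
$$p'=p^2-\theta p+f,\qquad \rho'=\rho(F+G-\gamma),\tag{5}$$
$$f'=v'(\rho-a_1),\qquad g'=v'(a_2\rho-1),\tag{6}$$
$$F'=u\Big(1-\frac{a_1}{\rho}\Big)-f+F(\theta-F),\qquad G'=\kappa g+\kappa v(a_2\rho-1)+G(c+G).\tag{7}$$

An affine function of $(u,v)$ with negative $u$-coefficient, such as $f$ or $g$, has derivative $v'(C_1\rho-C_2)$ with $C_1>0$. By (5), for any such function,
$$F+G\ge\gamma\ \text{ at a local minimum},\qquad F+G\le\gamma\ \text{ at a local maximum}.\tag{8}$$

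Let $\lambda>\max(0,\theta)$ be the positive root of $\lambda^2-\theta\lambda=a_1-1$. Then
$$p(-\infty)=0,\qquad p(+\infty)=\lambda.$$
Indeed, $f\to1-a_1$ at $+\infty$. By (5), a value $p\le\lambda-\varepsilon$ at a sufficiently large $x$ would force $p$ to become negative, and a value $p\ge\lambda+\varepsilon$ would force blow-up.

If $\theta>0$, then at the first point where $p=\theta/2$, (5) gives $\theta^2/4\le f<1$. With the symmetry, this recovers Kan-on's bounds [6]:
$$-2\sqrt{dk}<\theta<2.\tag{9}$$

## 3. The upper bound $u+v<1$

Suppose $u+v\ge1$ somewhere. Then $u+v$ attains its maximum $M=1+\eta$, with $\eta\ge0$, at some $x_0$. For $0\le t\le M$ define
$$A(t)=(M-t)\big(\eta+(a_1-1)t\big),\qquad B(t)=\kappa t\big(\eta+(a_2-1)(M-t)\big).$$
Since $u+v\le M$,
$$u''+\theta u'\le A(M-u),\qquad v''+cv'\le B(v),\tag{10}$$
with equality at $x_0$. Let $t_0=v(x_0)=M-u(x_0)$. At $x_0$ we have $-u'=v'$ and
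$$0\ge u''+v''=\gamma v'+A(t_0)+B(t_0).$$
Hence $\gamma<0$. Setting $P=(A+B)/|\gamma|$, we also get $-u'(x_0)=v'(x_0)\ge P(t_0)$.

On $(0,M)$ define
$$Q=-\theta-\frac AP-P'=-c+\frac BP-P'.$$
The two expressions agree because $c-\theta=|\gamma|$. The quadratic $P$ is strictly concave, and
$$\frac AB=\frac{\eta/t+a_1-1}{\kappa\big(\eta/(M-t)+a_2-1\big)}$$
is nonincreasing. Thus $A/P$ is nonincreasing and $Q$ is strictly increasing.

When $\eta=0$ we also use $s=1-u-v\ge0$, which has $s(x_0)=s'(x_0)=0$. In that case, with $E=a_1-1+\kappa(a_2-1)$,
$$|\gamma|P(t)=Et(1-t),\qquad uf+\kappa vg\ge-Euv.\tag{11}$$

**Case $Q(t_0)\ge0$.** Put $t=M-u$ and $\chi=-u'-P(t)$. By (10),
$$\chi'+(\theta+P'(t))\chi\ge P(t)Q(t)>0\qquad(x>x_0).$$
Since $\chi(x_0)\ge0$, we get $\chi>0$ on $(x_0,\infty)$. If $\eta>0$, this contradicts $\chi(+\infty)=-P(M)<0$. If $\eta=0$, then (11) and $v\le1-u$ give
$$s''+cs'=uf+\kappa vg-|\gamma|u'\ge|\gamma|\chi>0\qquad(x>x_0).$$
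So $s'>0$ on $(x_0,\infty)$, contradicting $s(+\infty)=0$.

**Case $Q(t_0)<0$.** Put $\chi=v'-P(v)$. By (10),
$$\chi'+(c+P'(v))\chi\le P(v)Q(v)<0\qquad(x<x_0).$$
Since $\chi(x_0)\ge0$, we get $\chi>0$ on $(-\infty,x_0)$. If $\eta>0$, this contradicts $\chi(-\infty)=-P(0)<0$. If $\eta=0$, then (11) and $u\le1-v$ give
$$s''+\theta s'=uf+\kappa vg+|\gamma|v'\ge|\gamma|\chi>0\qquad(x<x_0).$$
So $s'<0$ on $(-\infty,x_0)$, contradicting $s(-\infty)=0$. ∎

## 4. The shape of the front when the slower diffuser invades

In this section we assume $c>0$ and $\gamma>0$, that is, $\theta>0$ and $d>1$. The functions $f,g,p$ are analytic and nonconstant, so their zeros and critical points are isolated. Put $r=v'/(1-v)$.

**Lemma 4.** If $f(x_1)>0$, then $f>0$ on $(-\infty,x_1]$.

*Proof.* Otherwise let $x_0$ be the last zero of $f$ before $x_1$. Let $[y_0,y_1]$ be the maximal interval of increase of $f$ that contains a right neighbourhood of $x_0$. It is bounded because $f(-\infty)=0$ and $f(+\infty)<0$. Also $f(y_0)\le0<f(y_1)$, so (8) gives
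$$G(y_0)\ge\gamma>G(y_1).$$
But $\rho\ge a_1$ on $[y_0,y_1]$ by (6). By (7), $G'>0$ wherever $G>0$ on this interval, a contradiction. ∎

**Lemma 5.** There is $z$ such that $g\le0$ on $(-\infty,z]$ and $g>0$ on $(z,\infty)$. Moreover $r>c$ on $[z,\infty)$ and $p(z)>c$.

*Proof.* Integrating the $v$-equation gives
$$(1-v)(r-c)=\kappa\int_x^\infty vg\,dx.\tag{12}$$

We first show that $g>0$ near $+\infty$. Choose $X$ with $f<0$ on $[X,\infty)$. By (8), $g$ has no nonpositive local minimum there. Since $g(+\infty)=0$, once $g$ is positive in $[X,\infty)$ it stays positive. The only alternative is $g\le0$ on $[X,\infty)$. Then (12) gives $r\le c$ there, so $a_2u\ge1-v\ge Ce^{-cx}$ with $C>0$. This contradicts $p\to\lambda>\theta>c$.

Since $g(-\infty)<0$, there is a last zero $z$ of $g$. By (12), $r>c$ on $[z,\infty)$. At $z$ we have $a_2u=1-v$ and $0\le g'=(1-v)(p-r)$. Hence $p(z)>c$.

Suppose $g>0$ somewhere to the left of $z$, and let $z_1=\sup\{x<z:g(x)>0\}$. Let $[y_0,y_1]$ be the maximal interval of decrease of $g$ that contains a left neighbourhood of $z_1$. Then
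$$-\infty<y_0<z_1\le y_1\le z,\qquad g(y_0)>0,\qquad g\le0\text{ on }[y_1,z].$$
By (8), $F(y_0)<\gamma\le F(y_1)$. Let $x_*$ be the first point of $(y_0,y_1]$ where $F=\gamma$. There $F'\ge0$, $\rho\le1/a_2$ and $f=\gamma p>0$. So (7) gives
$$f(x_*)+(a_1a_2-1)u(x_*)\le\gamma c.\tag{13}$$
In particular $p(x_*)<c$.

We claim that $f<\gamma c$ on $[x_*,z]$. On $[x_*,y_1]$ this holds because $f$ decreases, by (6). On $[y_1,z]$, (3) and (13) give $f<(a_1a_2-1)u(x_*)<\gamma c$.

Thus $p'=f-\gamma c<0$ at any point of $[x_*,z]$ where $p=c$. It follows that $p(z)<c$, a contradiction. ∎

**Lemma 6.** The function $p$ is nondecreasing on $(z,\infty)$.

*Proof.* Suppose $p'(x_0)<0$ with $x_0>z$. By (3), $f(x_0)>1-a_1$, so (5) gives $p(x_0)<\lambda$. Hence $p$ attains its minimum over $[x_0,\infty)$ at some $y_1>x_0$. Differentiating (5) gives
$$(u^2e^{\theta x}p')'=u^2e^{\theta x}f'.\tag{14}$$
Since $p'(y_1)=0$ and $p'<0$ just to the left of $y_1$, we have $f'>0$ just to the left of $y_1$.

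Let $(y_0,y_1)$ be the largest interval ending at $y_1$ on which $f'>0$. By (14), $p'<0$ on it. As $p(-\infty)=0<p$, the point $y_0$ is finite, and (14) gives $p'(y_0)<0$. At $y_0$ we have $\rho=a_1$ and $\rho'\ge0$. So (5) yields
$$p<\theta-F\le c+G\qquad\text{at }y_0.\tag{15}$$
If $y_0\le z$, then $G(y_0)\le0$, so $p(y_0)<c<p(z)$. This is impossible because $p$ decreases on $[y_0,y_1]$. Hence $y_0>z$.

Put $W=(1-v)/u$. On $[y_0,\infty)$ we have $W>a_2$ and $r>c$. Also
$$W'=(p-r)W,\qquad r'=r(r-c-G)=r^2-cr-\kappa v\Big(1-\frac{a_2}W\Big).$$
On $[y_0,y_1]$ we have $p/r=\rho W>1$. With (15), this gives $r'(y_0)<0$.

Consider the maximal interval starting at $y_0$ on which $r'<0$. There $p>r$: we have just seen this up to $y_1$, and beyond $y_1$ we have $p\ge p(y_1)>r(y_1)\ge r$. So $W$ increases on this interval, and so does $v(1-a_2/W)$. Therefore
$$r''=(2r-c)r'-\kappa\big(v(1-a_2/W)\big)'<0.$$
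The interval is thus unbounded, and $r'\le r'(y_0)<0$ on it. This contradicts $r>0$. ∎

## 5. The lower bound

**Proposition 7.** If $\theta\ge0$, then $a_2u+v/v_0>1$ on $\mathbb R$.

*Proof.* Suppose not. Both limits of $a_2u+v/v_0$ exceed $1$, so it attains a minimum $\nu\in(0,1]$ at some $x_1$. Write $u_1,v_1,f_1,g_1,p_1,\rho_1$ for the values at $x_1$, and set
$$m=\nu v_0,\qquad \xi=v_1/m\in(0,1),\qquad\delta=1-m,\qquad\ell=m-v_1=m(1-\xi).$$
Then $a_2u_1=\nu(1-\xi)$ and $\rho_1=1/(a_2v_0)$, so $u_1/\rho_1=\ell$. Since $v_0\le1/a_1$, we have $f_1>1-\nu\ge0$. Also
$$g_1=1-m\xi-\nu(1-\xi)\ge\delta\xi>0.\tag{16}$$
Applying (8) to $-a_2u-v/v_0$ gives
$$0<F+G\le\gamma\qquad\text{at }x_1.\tag{17}$$
Hence $\gamma>0$, which forces $\theta>0$ and $c>0$. So Section 4 applies, and $x_1>z$. By Lemma 4,
$$6a_2\int_0^{v_1}vH\,dv\le\Phi(v_1).\tag{18}$$

We will show that $6a_2\int_0^1vH\,dv\le1$, or equivalently $\int_0^1vg\,dv\ge0$. This contradicts (4). By the definition of $v_0$, we have $a_1m\le1$ and $\Phi(m)\le1$, and either $m\le1/2$ or $m\le1/a_2$.

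**Case 1: $m\le1/2$.** On $[x_1,\infty)$, $v'$ decreases because $g>0$, and $p$ is nondecreasing by Lemma 6. Thus $-H'/H=p/v'\ge1/\ell$, and
$$a_2H(v)\le(1-\xi)e^{-(v-v_1)/\ell}\qquad(v\ge v_1).$$
For $T\ge2$ we have $\int_0^T\tau e^{-\tau}d\tau\le T/3$. Indeed, this holds at $T=2$ because $e^2<9$, and $Te^{-T}<1/3$ for $T\ge2$. Taking $T=1/\ell$,
$$
\begin{aligned}
6a_2\int_{v_1}^1vH\,dv&\le6(1-\xi)\ell\int_0^{1/\ell}(v_1+\ell\tau)e^{-\tau}d\tau\\
&\le(1-\xi)^2(6m^2\xi+2m)\le(1-\xi)^2(1+2\xi).
\end{aligned}
$$
On the other hand,
$$\Phi(v_1)=\Phi(m)\,\xi^2\,\frac{3-2a_1m\xi}{3-2a_1m}\le\xi^2(3-2\xi)=1-(1-\xi)^2(1+2\xi).$$
Adding these and using (18) gives the claim.

**Case 2: $m\le1/a_2$.** Put $N=v_1g_1/\ell$ and $b=1-v_1=\ell+\delta$.

*Step 1: a curvature estimate.* We have
$$p(F+G-\gamma)=f-\gamma p+\kappa\rho vg/u.$$
So (17) gives $f_1-\gamma p_1\le-\kappa N$. At a point $x>x_1$ with $g\le g_1$, we have $f\le f_1$ by (3) and $p\ge p_1$ by Lemma 6. At such a point, therefore,
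$$p(F+G-\gamma)\le\kappa\Big(\frac{\rho vg}{u}-N\Big).\tag{19}$$

*Step 2: a barrier.* Define $h$ on $[v_1,1]$ as follows.

* If $b^2\le\delta$, let $h(v)=g_1(1-v)/b$. Here $\ell=b-\delta\le bv_1$, so $g_1/b\le N$.
* If $b^2>\delta$, let $t=v_1/(1-\sqrt\delta)\in(v_1,1)$ and
$$h(v)=\frac Nv\Big(1-v-(1-v/t)_+^2\Big).$$
This function equals $N(1-v)/v$ on $[t,1]$. On $[v_1,t]$ it is the tangent line to that curve at $t$.

In both cases $h$ is $C^1$, convex and decreasing, and
$$h(v_1)=g_1,\qquad h(1)=0,\qquad vh(v)\le N(1-v).$$

We claim that $g\ge h$ on $[v_1,1]$. Otherwise $g-h$ has a negative interior minimum. At that point $0<g<h\le g_1$, and convexity gives
$$a_2\rho-1=\frac{dg}{dv}=\frac{dh}{dv}\le-\frac h{1-v}<-\frac g{1-v}=\frac{a_2u}{1-v}-1.$$
Hence $\rho vg/u<vg/(1-v)<N$, and (19) gives $F+G<\gamma$. But $h$ lies above its tangent line at that point, so $g$ minus this line also has a local minimum there. This contradicts (8), and the claim follows.

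*Step 3: integration.* If $b^2\le\delta$, then
$$6\int_{v_1}^1vh\,dv=g_1(3v_1b+b^2).$$
If $b^2>\delta$, then using $t\sqrt\delta\le b$ and $b/\ell\ge1/m$,
$$6\int_{v_1}^1vh\,dv=N(3b^2-2t\delta^{3/2})\ge Nb(3\ell+\delta)\ge g_1(3v_1b+\delta\xi).$$
Both $b^2$ and $\delta\xi$ are at least $\delta^2\xi^2$. So in either case (16) gives
$$6\int_{v_1}^1vg\,dv\ge\xi^2\big[3m\delta(1-m\xi)+\delta^3\xi\big].$$
By (18), $6\int_0^{v_1}vg\,dv\ge3v_1^2-2v_1^3-\Phi(v_1)$. Adding, we get $6\int_0^1vg\,dv\ge\xi^2L(\xi)$, where
$$L(\xi)=3m\delta(1-m\xi)+\delta^3\xi-3(a_2-1)m^2+2(a_1a_2-1)m^3\xi.$$
The function $L$ is affine, and
$$L(0)=3m(1-a_2m)\ge0,\qquad L(1)=(m+\delta)^3-\Phi(m)=1-\Phi(m)\ge0.$$
Hence $\int_0^1vg\,dv\ge0$, as required. ∎

**Proof of Theorem 1.** The upper bound was proved in Section 3. For the lower bounds, the symmetry lets us assume $\theta\ge0$. Since $u_0\le\hat u\le1/a_2$, Proposition 7 gives $u/u_0+v/v_0>1$. It also gives
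$$u+v>\min(1/a_2,v_0)=\min(1/a_2,\hat v)\ge\min(\hat u,\hat v).\qquad∎$$

## 6. Proof of Theorem 2

**Lower estimates.** Since $a_2\hat v^2\le\Phi(\hat v)\le1$,
$$\max(\tfrac12,\tfrac1{a_2})\ge\max(\tfrac12,\hat v^2)\ge\hat v/\sqrt2.$$
Thus $v_0\ge\hat v/\sqrt2$. Because $\hat v\le\min(1/a_1,1/\sqrt{a_2})$, we have $v_0=\hat v$ whenever $a_1\ge a_2$, $a_1\ge2$ or $a_2\ge4$. The symmetric statements hold for $u_0$.

It follows that $(u_0,v_0)=(\hat u,\hat v)$ if $a_1=a_2$, $\min(a_1,a_2)\ge2$ or $\max(a_1,a_2)\ge4$. All the lower estimates, including the one for $\alpha=\beta$, now follow from Theorem 1.

**Upper estimate.** By symmetry it suffices to show $\mathcal M(\alpha,\beta)\le\beta\hat v$.

Integrate $(v'^2/2)'=-cv'^2-\kappa vgv'$ from $-\infty$ if $c\ge0$, and from $+\infty$ if $c<0$. Since $|g|\le a_2$, this gives $v'\le\sqrt{\kappa a_2}$.

Fix $K>0$, take $k=K^2/d$, and let $d\to\infty$. Write $u=H_d(v)$ for a corresponding front. Then $v'\le K\sqrt{a_2}/d$, and $-2K<\theta<2$ by (9). Since $\int v'^2\le\sup v'$, (4) gives
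$$6a_2\int_0^1vH_d\,dv\le1+\frac{12\sqrt{a_2}}K.\tag{20}$$

Given $t\in(0,1)$, translate the fronts so that $v(0)=t$. Then $v\to t$ locally uniformly. Every sequence $d\to\infty$ has a subsequence along which $\theta\to\theta_\infty$ and $u\to U$ in $C^2_{\rm loc}$. Here $U$ is a bounded monotone solution of
$$U''+\theta_\infty U'+U(1-a_1t-U)=0.$$
Its limits at $\pm\infty$ therefore lie in $\{0,1-a_1t\}$.

For $t=1/a_1$ this forces $U\equiv0$. So $H_d(1/a_1)\to0$ and $\mathcal M\le\beta/a_1$. This settles the case $\hat v=1/a_1$.

Otherwise fix $t_*\in(\hat v,1/a_1)$, and choose $K$ with $\Phi(t_*)>1+12\sqrt{a_2}/K$. Suppose $H_d(t_*)\ge\varepsilon>0$ along a sequence $d\to\infty$. For $t<t_*$, every limit $U$ is then at least $\varepsilon$, so $U\equiv1-a_1t$. Thus $H_d(t)\to1-a_1t$ on $(0,t_*)$ along this sequence. By Fatou's lemma,
$$\liminf\,6a_2\int_0^1vH_d\,dv\ge\Phi(t_*),$$
contradicting (20). Hence $H_d(t_*)\to0$ and $\mathcal M\le\beta t_*$. Let $t_*\downarrow\hat v$. ∎

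## 7. Proof of Theorem 3

For part 1, fix $\sigma\in(0,1)$ and a component $(x_-,x_+)$ of $\{S<\sigma\}$. It is bounded, and $S(x_\pm)=\sigma$. If $\theta=0$, then $S$ is concave there, which is impossible. By reflection we may assume $\theta>0$.

Put $d_*=\max d_i$ and $e_i=d_*/d_i\in[1,D]$. On $[x_-,x_+]$, the variable $t=e^{-\theta(x-x_-)/d_*}$ ranges over an interval $[\tau,1]$. Set
$$\zeta=\frac{t-\tau}{1-\tau},\qquad\zeta_i=\frac{t^{e_i}-\tau^{e_i}}{1-\tau^{e_i}}.$$
Then $d_i\zeta_i''+\theta\zeta_i'=0$, $\zeta_i(x_-)=1$ and $\zeta_i(x_+)=0$. From
$$t^{e_i}-\tau^{e_i}=\zeta\int_0^{1-\tau}e_i(\tau+\zeta s)^{e_i-1}ds$$
and $\zeta(\tau+s)\le\tau+\zeta s\le\tau+s$, we obtain $\zeta^D\le\zeta_i\le\zeta$. The scalar maximum principle gives
$$w_i\ge w_i(x_-)\zeta_i+w_i(x_+)(1-\zeta_i).$$
Summing, $S\ge\sigma(\zeta^D+1-\zeta)\ge\sigma(1-\omega(D))$. Let $\sigma\uparrow1$.

For part 2, the same argument on a component of $\{S>\sigma\}$ with $\sigma>1$ gives $S\le\sigma(\zeta+1-\zeta^D)$. Let $\sigma\downarrow1$.

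For optimality, let $D>1$, $d_1=1$, $d_2=\theta=D$ and $0<\sigma<1$, with any further components zero. On $x\ge0$ take
$$(w_1,w_2)=(\sigma e^{-Dx},\,1-\sigma e^{-x})\qquad\text{or}\qquad(w_1,w_2)=(1-\sigma e^{-Dx},\,\sigma e^{-x}).$$
Extend these to positive $C^2$ functions on $\mathbb R$, with $S\ge1$ on $x<0$ in the first case and $S\le1$ on $x<0$ in the second. They satisfy the hypotheses of parts 1 and 2 respectively. The first has $\min S=1-\sigma\omega(D)$ and the second has $\max S=1+\sigma\omega(D)$. Let $\sigma\uparrow1$. For $D=1$, constant functions give equality. ∎
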